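\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\proof}{\noindent\textit{Proof.}\ }
\newcommand{\qedd}{\hfill$\square$\medskip}

\begin{document}

\title{Emergence of the $-7/3$ power law from arbitrary isotropic states in weak turbulence of a spin-1 spinor Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formation of the $-7/3$ spectrum of the spin-dependent interaction energy in a two-dimensional spin-1 Bose--Einstein condensate, using the four-magnon kinetic equation. Earlier derivations of this exponent assume a self-similar cascade with constant flux. We consider (i) the energy flux of an arbitrary isotropic magnon distribution and (ii) the spectrum that develops under driving. For (i), we prove that a suitably smoothed flux is never negative and that distant scales contribute little to it. For (ii), we prove that every solution driven at low frequency with power $P$ obeys upper and lower bounds of the $-7/3$ form, with universal constants and amplitude $P^{1/3}$, for all but an arbitrarily small fraction of the time. The bounds hold up to the optimal front $k\sim Pt^{3/2}$. The upper bound leaves out one narrow line at or below the driving scale, and this exception cannot be removed in general. Between the spin and density coherence scales, the result applies to both ferromagnetic and antiferromagnetic interactions. A time-integrated law is also proved for free decay.
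\end{abstract}

\maketitle

\section{INTRODUCTION}

Power-law spectra are the best-known signature of turbulence. The Kolmogorov spectrum of a classical fluid \cite{K41} and the Kolmogorov--Zakharov (KZ) spectra of weakly interacting waves \cite{ZLF} are both found by looking for a self-similar state with constant flux. This fixes an exponent, but it does not show that a system prepared in some other state ever displays it.

In spinor Bose--Einstein condensates (BECs), Fujimoto and Tsubota \cite{FT12} simulated counterflow in a two-dimensional ferromagnetic spin-1 gas and found the spectrum $E_s(k)\propto k^{-7/3}$ for the spin-dependent interaction energy. They explained it by a scaling argument. They later extended that argument to small spin magnitude, including the antiferromagnetic case \cite{FT13}, and identified $-7/3$ with the KZ exponent of the Landau--Lifshitz equation \cite{FT16}. Magnon kinetics and the corresponding cascade have also been studied in the two-dimensional Heisenberg model \cite{BRD,RN}. Recently, Lee \textit{et al.} \cite{Lee26} measured a spectrum consistent with $-7/3$ in a driven sodium condensate. In all these works, the theoretical cascade exponent comes from a scaling ansatz or from a particular stationary solution.

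Rigorous results are available for related equations. For the kinetic equation of the three-dimensional nonlinear Schr\"odinger equation, the KZ inverse cascade is stable under small perturbations \cite{CDG,Wang}. Monotonicity formulas with convex or concave test functions show that energy escapes to high frequency \cite{EV,ST}. For coagulation equations, positivity of the flux gives power-law bounds on stationary states \cite{FLNV}. We borrow the last two ideas. None of these works treats the magnon equation or finds the spectrum of a driven solution far from the power law.

In this paper, we prove that the $-7/3$ law emerges from arbitrary isotropic initial data of the driven two-dimensional magnon kinetic equation (Theorem 1). We do not assume stationarity, constant flux, self-similarity, locality, or closeness to a known solution. The collision kernel is a singular elliptic integral, and the main step is to find a family of test functions for which it still gives a positive flux. A second argument then turns time-averaged information on the flux into bounds on the instantaneous spectrum.

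The kinetic equation is obtained from the Gross--Pitaevskii (GP) equation by the standard weak-turbulence closure, which we assume. Everything after that step is proved.

Section II sets up the kinetic equation. Section III analyzes the flux, and Sec.~IV derives the spectrum. Section V discusses the range of validity, and Sec.~VI concludes.

\section{FORMULATION}

\subsection{Gross--Pitaevskii equation}

In units $\hbar=2M=1$, the spin-1 GP equation \cite{OH} in two dimensions is
\begin{equation}
i\partial_t\psi=-\nabla^2\psi+c_0n\psi+c_1(\bm s\cdot\bm S)\psi ,
\end{equation}
where $n=\psi^\dagger\psi$, $\bm s=\psi^\dagger\bm S\psi$, and $\bm S$ are the spin-1 matrices. For mean density $n_0$, the coherence lengths are $\xi=(c_0n_0)^{-1/2}$ and $\xi_s=(|c_1|n_0)^{-1/2}$. We work to leading order in the window
\begin{equation}
\xi_s^{-1}\ll k\ll\xi^{-1}. \label{window}
\end{equation}
There the $c_1$ term is dropped from the dynamics, whatever its sign. We keep $c_1$ in the observable $E_s(k)$, the shell spectrum of $(c_1/2)\langle\bm s^2\rangle$.

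Let $\zeta,\zeta_1,\zeta_2$ be an orthonormal spin basis, and write
\[
\psi=e^{-ic_0n_0t}\left[(\sqrt{n_0}+u)\zeta+b_1\zeta_1+b_2\zeta_2\right].
\]
With $n_b=|b_1|^2+|b_2|^2$ and $V=c_0(2\sqrt{n_0}\,{\rm Re}\,u+|u|^2+n_b)$, we have
\begin{equation}
i\partial_tb_\alpha=-\nabla^2b_\alpha+Vb_\alpha,\qquad
i\partial_tu=-\nabla^2u+V(\sqrt{n_0}+u).
\end{equation}
The fields $b_\alpha$ are magnons with frequency $\omega=k^2$. We take free phonons to be absent, so $u$ is of second order in $b_\alpha$. For a Fourier component with wave number $\kappa$ and frequency $\nu$, the equations for $u$ and $u^*$ give $2\sqrt{n_0}\,{\rm Re}\,u=-2n_0V/X$, where $X=\kappa^2-\nu^2/\kappa^2$. Hence
\begin{equation}
V=\frac{c_0X}{X+2c_0n_0}\,n_b\simeq\frac{X}{2n_0}\,n_b\qquad(k\xi\ll1).
\end{equation}
A density-mediated coupling of order $k^2/n_0$ is familiar from $U(N)$-symmetric Bose gases \cite{UN}.

A resonant collision $\bm k_1+\bm k_2\to\bm k_3+\bm k_4$ forms a rectangle. With axes along its sides,
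\[
\bm k_1=(p_1,q_1),\quad \bm k_2=(p_2,q_2),\quad \bm k_3=(p_2,q_1),\quad \bm k_4=(p_1,q_2).
\]
For the transfer $\bm k_1-\bm k_3$ we find $X=-4p_1p_2$. The direct and exchange amplitudes are therefore $U=-2p_1p_2/n_0$ and $U'=-2q_1q_2/n_0$.

\subsection{Kinetic equation}

We take the two branches to be uncorrelated and to have the same isotropic occupation, $\langle|b_\alpha|^2\rangle=\int n_k\,d^2k/(2\pi)^2$. The closure \cite{ZLF} gives
\begin{equation}
\partial_tn_1=\pi\int\frac{d^2k_2d^2k_3d^2k_4}{(2\pi)^4}\left[(U+U')^2+U^2+U'^2\right]
\delta(\bm k_1+\bm k_2-\bm k_3-\bm k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,\mathcal N[n],
\end{equation}
where $\mathcal N[n]=(n_1+n_2)n_3n_4-(n_3+n_4)n_1n_2$.

The measure on rectangles is $\frac12d\vartheta\,dp_2\,dq_2$, where $\vartheta\in[0,\pi)$ is their orientation. The reflection $p_2\to-p_2$ preserves all four frequencies and reverses $UU'$. The bracket can thus be replaced by $2(U+U')^2=8\tau^2/n_0^2$, with $\tau=\bm k_1\cdot\bm k_2=\bm k_3\cdot\bm k_4$.

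To integrate over directions, put $\bm k_{+}=\bm k_1+\bm k_2$. At fixed $\bm k_+$, the angles of the first pair contribute $2(\omega_1\omega_2-\tau^2)^{-1/2}$, and similarly for the second pair. Also $d^2k_+=2\pi\,d\tau$. We introduce $g(\omega)=n_k/(2\pi n_0)$, the number of magnons per atom and per unit frequency. It obeys
\begin{equation}
\partial_tg_1=\int W\,\mathcal N[g]\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,d\omega_2d\omega_3d\omega_4+Q-\gamma g_1, \label{KE}
\end{equation}
where we have added a source $Q$ and a damping $\gamma$. The kernel is
\begin{equation}
W=\frac a\pi\int_0^\pi\frac{\cos^2\vartheta\,d\vartheta}{\sqrt{\Delta+a\sin^2\vartheta}},\qquad
a=\min(\omega_1\omega_2,\omega_3\omega_4),\quad \Delta=|\omega_1\omega_2-\omega_3\omega_4|.
\end{equation}
It satisfies
\begin{equation}
\frac{a}{2\sqrt{a+\Delta}}\le W\le\frac{a}{2\sqrt\Delta}. \label{Wb}
\end{equation}
The Landau--Lifshitz model of Refs.~\cite{FT16,BRD,RN} has the vertex $\bm k_1\cdot\bm k_2$. In two dimensions it gives the same Eq.~(\ref{KE}) up to the unit of time, so our theorems apply to it as well.

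To first order, $\delta\bm s=\sqrt{n_0}\sum_\alpha b_\alpha\zeta^\dagger\bm S\zeta_\alpha+{\rm c.c.}$ Completeness gives $\sum_\alpha|\zeta^\dagger\bm S\zeta_\alpha|^2=2-\sigma^2$, where $\sigma=|\zeta^\dagger\bm S\zeta|$. Therefore
\begin{equation}
E_s(k)=c_1n_0^2(2-\sigma^2)\,k\,g(k^2). \label{Es}
\end{equation}
A ferromagnetic background has $\sigma=1$, and a polar one has $\sigma=0$.

We use the energy distribution $\mu(d\omega)=\omega g(d\omega)$ and the energy below a frequency $\Omega$,
\begin{equation}
e(\Omega)=\mu((0,\Omega]).
\end{equation}
By Eq.~(\ref{Es}), $e(k^2)$ is proportional to $\int_0^kk'^2|E_s(k')|\,dk'$. The $-7/3$ law is thus the statement $e(\Omega)\propto\Omega^{1/3}$.

\subsection{Driving and solutions}

The source $Q$ is a finite nonnegative measure on $(0,\Omega_f]$, with power $P=\int\omega\,Q(d\omega)$. The damping $\gamma\ge0$ is bounded and continuous, and vanishes for $\omega\le\Omega_d$. We allow $\Omega_d=\infty$. The initial state is any finite nonnegative measure with finite energy $E_0$.

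Multiplying Eq.~(\ref{KE}) by a function $\varphi$ and relabeling, the collision term becomes $\int Wg_1g_2g_3(\varphi_3+\varphi_4-\varphi_1-\varphi_2)$. Order the three occupied frequencies as $x\le y\le z$, and put
\[
h=y-x,\qquad l=z-y,\qquad x_3=x-l .
\]
Each of the three can play the role of $\omega_3$, which gives three processes:
\begin{equation}
\begin{array}{lll}
1:\ (y,z)\to(x,z+h),\quad & a_1=x(z+h),\quad & \Delta_1=h(h+l),\\
2:\ (x,z)\to(y,x+l), & a_2=xz, & \Delta_2=hl,\\
3:\ (x,y)\to(z,x_3), & a_3=x_3z, & \Delta_3=l(h+l).
\end{array}
\end{equation}
The third is present only if $x_3>0$. The changes of $\varphi$ in these processes are $D_1$, $-D_2$, and $D_3$, where
\begin{align}
D_1&=\int_0^h\!\!dr'\!\int_0^{h+l}\!\!dr\,\varphi''(x+r+r'),\qquad
D_2=\int_0^h\!\!dr'\!\int_0^{l}\!\!dr\,\varphi''(x+r+r'),\nonumber\\
D_3&=\int_0^l\!\!dr'\!\int_0^{h+l}\!\!dr\,\varphi''(x_3+r+r').
\end{align}
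Define $G[\varphi]=W_1D_1-W_2D_2+W_3D_3$, and extend it symmetrically in $(x,y,z)$. Then
\begin{equation}
\frac d{dt}\int\varphi\,g=\frac13\iiint G[\varphi]\,g\,g\,g+\int\varphi\,(Q-\gamma g). \label{weak}
\end{equation}

A \textit{solution} is a weakly continuous family of finite nonnegative measures on $[0,\infty)$, with energy at most $E_0+Pt$, that satisfies Eq.~(\ref{weak}) in time-integrated form. The test functions are all $\varphi\in C^2$ with $|\varphi|\le C(1+\omega)^{11/12}$ and $|\varphi''|\le C(1+\omega)^{-13/12}$. Solutions exist for all time (Sec.~III\,A), and we do not need uniqueness. From now on, $C$ and $c$ denote positive numerical constants.

\section{ENERGY FLUX}

Fix $\eta=1/12$. We measure the energy below $\Omega$ with the concave weight $L_\Omega$ defined by
\begin{equation}
L_\Omega(0)=0,\qquad L_\Omega'(\omega)=(1+\omega/\Omega)^{-\eta},\qquad
f_\Omega\equiv-L_\Omega''=\frac{\eta\,\Omega^\eta}{(\omega+\Omega)^{1+\eta}}.
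\end{equation}
It satisfies $0\le L_\Omega(\omega)\le\min\{\omega,2\Omega^\eta\omega^{1-\eta}\}$. The flux through $\Omega$ is the rate at which collisions reduce $\int L_\Omega g$:
\begin{equation}
\Phi(\Omega)=\frac13\iiint G_\Omega\,g\,g\,g=\frac13\iiint K_\Omega\,\mu\,\mu\,\mu,\qquad
G_\Omega=G[-L_\Omega],\quad K_\Omega=\frac{G_\Omega}{xyz}.
\end{equation}
Unless stated otherwise, the $D_i$ below are computed with $\varphi''=f_\Omega$, so they are nonnegative. We write $\Omega_j=2^j\Omega$ and $\mu_j=\mu((\Omega_j,\Omega_{j+1}])$.

\subsection{Positivity}

Process 2 carries energy downward, and its kernel diverges as $l\to0$. The first lemma shows that process 1 always outweighs it.

\begin{lemma}
Let $v=h/(h+l)$, $H=vW_1D_1+W_3D_3$, and $m=\min\{1,(\Omega/y)^\eta,z/\Omega\}$. Then
\begin{equation}
\tfrac1{12}H\le G_\Omega\le\tfrac32H,\qquad 0\le K_\Omega\le C\,y^{1/2}z^{-3/2}\,m. \label{kernel}
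\end{equation}
Moreover, $|\varphi''|\le f_\Omega$ implies $|G[\varphi]|\le25\,G_\Omega$.
\end{lemma}

\proof
By Eq.~(\ref{Wb}) and $f_\Omega\le1/\Omega$, each product $W_iD_i$ is at most $a_i\sqrt{\Delta_i}/(2\Omega)$. It is therefore continuous, with value zero where $a_i\Delta_i=0$. So we may assume $0<x<y<z$.

\textit{Ratio of the kernels.} We have $W=\sqrt a\,F(\Delta/a)$, where $F(\lambda)$ decreases and $\sqrt\lambda F(\lambda)$ increases. Also
\[
\frac{a_1}{a_2}=1+\frac hz,\qquad \frac{\Delta_1/a_1}{\Delta_2/a_2}=\frac{1+h/l}{1+h/z}\ge1 .
\]
It follows that
\begin{equation}
\frac{1+h/z}{\sqrt{1+h/l}}\le\frac{W_1}{W_2}\le\sqrt{1+h/z}. \label{Wratio}
\end{equation}

\textit{Ratio of the $D_i$.} Put
\[
\chi(r)=\int_0^hf_\Omega(x+r+r')\,dr'=\Omega^\eta\left[(x+\Omega+r)^{-\eta}-(y+\Omega+r)^{-\eta}\right]
\]
and $D(r)=\int_0^r\chi$. Then $D_1=D(h+l)$ and $D_2=D(l)$. With $\rho=(x+\Omega+r)/(y+\Omega+r)$,
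\[
-\frac{\chi'}{\chi}=\frac1{x+\Omega+r}\left[\eta+\frac{\eta(1-\rho)}{\rho^{-\eta}-1}\right].
\]
We use $\rho^{-\eta}-1\ge\eta\ln(1/\rho)$ and the trapezoid rule for a convex function:
\[
\frac{1-\rho}{\ln(1/\rho)}=\int_0^1\rho^\lambda d\lambda\le\frac{1+2\sqrt\rho+\rho}4\le\frac13+\rho .
\]
These give $-r\chi'/\chi\le5/12+r/(y+r)$, that is, $(r\chi)'\ge[7/12-r/(y+r)]\chi$. Since $r/(y+r)$ increases, integration from $0$ to $r$ yields
\[
\frac{D'(r)}{D(r)}\ge\frac7{12r}-\frac1{y+r}.
\]
Integrating again from $l$ to $h+l$, we get $D_1/D_2\ge(1+h/l)^{7/12}/(1+h/z)$. Combining this with Eq.~(\ref{Wratio}),
\begin{equation}
W_2D_2\le(1-v)^{1/12}\,W_1D_1\le(1-v/12)\,W_1D_1. \label{key}
\end{equation}
This proves $G_\Omega\ge H/12$.

\textit{Upper bound by $H$.} Write
\begin{equation}
G_\Omega=W_1(D_1-D_2)+(W_1-W_2)D_2+W_3D_3. \label{split}
\end{equation}
Because $\chi$ decreases, $D_1-D_2\le vD_1$. By Eq.~(\ref{Wratio}), $W_1-W_2\le W_1h/(2z)\le vW_1/2$. Hence $G_\Omega\le3H/2$.

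\textit{General $\varphi$.} The quantities $D_1-D_2$, $D_2$, and $D_3$ are integrals of $\varphi''$ over rectangles. So $|G[\varphi]|$ is bounded by the right side of Eq.~(\ref{split}) with $|W_1-W_2|$ in place of $W_1-W_2$. By Eq.~(\ref{key}), $(W_2-W_1)D_2\le W_1(D_1-D_2)\le H$. Thus $|G[\varphi]|\le G_\Omega+2H\le25G_\Omega$.

\textit{Size of the kernel.} Concavity gives $D_1\le L_\Omega(y)-L_\Omega(x)\le hL_\Omega(y)/y$. Also $D_1\le hz/\Omega$. Hence $D_1\le Chm$, and Eq.~(\ref{Wb}) gives
\[
W_1D_1\le Cxz\,v^{1/2}m,\qquad v\le y/z .
\]
For process 3 we have $z\le2y$, $l/(h+l)\le x/y$, and $D_3\le l\min\{L'_\Omega(x_3),z/\Omega\}$. Since $x_3L_\Omega'(x_3)\le L_\Omega(x)$,
\[
W_3D_3\le y\,(x/y)^{1/2}\min\{L_\Omega(x),xz/\Omega\}\le Cxy\,m .
\]
Together these give $H\le Cxy(y/z)^{1/2}m$, which is the bound on $K_\Omega$.
\qedd

Taking $\varphi=L_\Omega$ in Eq.~(\ref{weak}), we obtain for every solution and every $\Omega>0$
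\begin{equation}
\Phi(\Omega,t)\ge0,\qquad\int_0^T\Phi(\Omega,t)\,dt\le E_0+PT. \label{budget}
\end{equation}
This inequality takes the place of the usual constant-flux hypothesis.

The same estimates give existence. Replace $W$ by $\min(W,n)$, with $n$ an integer. The equation is then locally Lipschitz in total variation, preserves positivity, and obeys the number and energy balances. It therefore has a global solution. For each test function, the products $W_i|D_i|$ are continuous and at most $C_\varphi(xyz)^{2/3}$, and their truncations converge locally uniformly. This growth is sublinear in each variable. The number and energy bounds thus give tightness, equicontinuity in time, and uniform integrability, and a subsequence converges to a solution as $n\to\infty$.

\subsection{Bounds on the spectrum in terms of the flux}

A monochromatic distribution does not evolve under collisions, so the flux cannot control a single line. For $0<\delta\le1$, we define the energy left after the strongest line is removed:
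\[
\tilde e_\delta(\Omega)=e(\Omega)-\sup_{w>0}\mu\big([w,(1+\delta)w]\cap(0,\Omega]\big).
\]

\begin{lemma}
For every distribution $g$,
\begin{align}
e(R/2)\,\mu((R,2R])^2&\le CR\,\Phi(R), \label{shell}\\
\tilde e_\delta(\Omega)^3&\le C\delta^{-2}\,\Omega\sum_{j\le-1}2^{j/2}\,\Phi(\Omega_j). \label{trim}
\end{align}
\end{lemma}

\proof
Let $y,z\in(R,2R]$, and compute $D_1$ with $f_R$. Equation (\ref{Wb}) gives $W_1\ge x/2$. Also $D_1\ge h(h+l)f_R(4R)$. Lemma 1 then gives $K_R\ge ch^2/R^3$. If $x\le w$ and $y\ge(1+\delta)w$, then $h\ge\delta R/2$. Keeping only such triples,
\begin{equation}
e(w)\,\mu\big((R,2R]\cap[(1+\delta)w,\infty)\big)^2\le C\delta^{-2}R\,\Phi(R). \label{coerc}
\end{equation}
The choice $\delta=1$, $w=R/2$ gives Eq.~(\ref{shell}).

Now suppose $\tilde e_\delta>0$, and take the smallest $w$ with $e(w)\ge\tilde e_\delta/2$. The interval $(0,w)$ holds energy at most $\tilde e_\delta/2$. Hence $((1+\delta)w,\Omega]$ holds at least $\tilde e_\delta/2$. Let $\mu_j'$ be the part of this last energy in shell $j\le-1$. By the Cauchy--Schwarz inequality,
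\[
\tilde e_\delta^3/8\le e(w)\Big(\sum_j\mu_j'\Big)^2\le C\sum_j2^{-j/2}e(w)\,\mu_j'^2 .
\]
Applying Eq.~(\ref{coerc}) to each term gives Eq.~(\ref{trim}).
\qedd

\subsection{Locality}

For an arbitrary spectrum, very high frequencies could dominate the flux through $\Omega$. We show that they cannot do so without producing a much larger flux at their own scale, which Eq.~(\ref{budget}) forbids on average.

\begin{lemma}
For every distribution $g$ and every integer $N\ge2$,
\begin{equation}
\Phi(\Omega)\le\frac C\Omega\,e(4^N\Omega)^3+C\sum_{j\ge N}2^{-\eta j}\,\Phi(\Omega_j). \label{local}
\end{equation}
\end{lemma}

\proof
Put $R=\Omega_N$. The following four classes cover all triples.

(a) $z\le4^N\Omega$. Here $K_\Omega\le C/\Omega$, which gives the first term.

(b) $x>R$. We claim that $D_1$ and $D_3$ for $f_\Omega$ are at most $C2^{-\eta N}$ times their values for $f_R$. For $\omega\ge R/2$ we have $f_\Omega(\omega)\le C2^{-\eta N}f_R(\omega)$. This settles $D_1$, and also $D_3$ when $x_3\ge x/2$. If $x_3<x/2$, then $l>x/2$. In that case $D_3\le L_\Omega(x)\le2\Omega^\eta x^{1-\eta}$ for $f_\Omega$, whereas $D_3\ge l^2f_R(2x)\ge cR^\eta x^{1-\eta}$ for $f_R$. This proves the claim. Lemma 1 now gives $G_\Omega\le C2^{-\eta N}G_R$, so the class contributes at most $C2^{-\eta N}\Phi(R)$.

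(c) $x\le R$ and $y>2R$. Let $y$ and $z$ lie in shells $j$ and $i$, with $i\ge j\ge N+1$. By Eqs.~(\ref{kernel}) and (\ref{shell}), the contribution is at most
\[
C2^{-\eta j}2^{j-i}\,\frac{e(R)\,\mu_j\mu_i}{\sqrt{\Omega_j\Omega_i}}\le C2^{-\eta j}2^{j-i}\left[\Phi(\Omega_j)+\Phi(\Omega_i)\right].
\]
The sum over $i$ and $j$ is bounded by the second term of Eq.~(\ref{local}).

(d) $y\le2R$, with $z$ in shell $i\ge2N$. Here $2R\le\Omega_i/2$. The contribution is at most
\[
C\,\frac{R^{1/2}}{\Omega_i^{3/2}}\,e(2R)^2\mu_i
\le C\,\frac R{\Omega_i}\left[\frac{e(2R)^3}R+\frac{e(2R)\,\mu_i^2}{\Omega_i}\right]
\le C2^{N-i}\left[\frac{e(2R)^3}R+\Phi(\Omega_i)\right].
\]
Since $2^{N-i}\le2^{-\eta i}$, the sum over $i$ is again bounded by the right side of Eq.~(\ref{local}).
\qedd

\section{TURBULENCE AND THE $-7/3$ POWER LAW}

\subsection{Driven case}

Our main result is the following.

\begin{theorem}
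For each $\theta\in(0,1)$ there is a constant $C_\theta$, depending only on $\theta$, with the following property. Take any solution with $P>0$, any $T>0$ with $PT\ge E_0$, and any frequency in the range
\begin{equation}
C_\theta\Omega_f\le\Omega\le\Omega_*\equiv\min\{P^2T^3,\Omega_d\}. \label{range}
\end{equation}
Then, for all $t\in[0,T]$ outside a set of length at most $\theta T$,
\begin{equation}
C_\theta^{-1}(P\Omega)^{1/3}\le e(\Omega,t)\le C_\theta(P\Omega)^{1/3}+e_{\rm line}(t). \label{main}
\end{equation}
Here $e_{\rm line}$ is the largest energy in a band $[w,(1+\theta)w]$ with $w\le C_\theta\Omega_f$.
\end{theorem}

\proof
Let $\fr\{\cdot\}$ denote the fraction of $[0,T]$ on which a condition holds. The idea is that when the range below a given frequency is nearly empty, collisions drain it more slowly than the source fills it.

\textit{Step 1: a filling inequality.} Let $N\ge2$, $\Omega\ge\Omega_f$, and $R=2\cdot4^N\Omega\le\Omega_d$. In Steps 1 and 2, $\Omega$ is this auxiliary frequency. Fix a smooth cutoff $0\le\beta\le1$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put
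\[
\varphi(\omega)=L_\Omega(\omega)\,\beta(\omega/R),\qquad J(t)=\int\varphi\,g .
\]
On $[0,R/2]$ we have $L_\Omega(\omega)\ge(1+4^N)^{-\eta}\omega\ge2^{-N}\omega$. Therefore
\begin{equation}
2^{-N}e(R/2)\le J\le e(R). \label{J}
\end{equation}
On $[0,\Omega_f]$ we have $\varphi\ge\omega/2$, so $\int\varphi\,Q\ge P/2$. The damping does not act on the support of $\varphi$.

The difference $L_\Omega-\varphi$ vanishes below $R/2$, and its second derivative is bounded by $C4^{-\eta N}f_{R/2}$. By Lemma 1, the collision term in $dJ/dt$ is at least $-\Phi(\Omega)-C4^{-\eta N}\Phi(R/2)$. Lemma 3 and Eq.~(\ref{budget}) then give
\begin{equation}
\frac{dJ}{dt}\ge\frac P2-\frac{C_1}\Omega\,e(R/2)^3-Y(t),\qquad
Y\ge0,\qquad\int_0^TY\,dt\le C2^{-\eta N}(E_0+PT), \label{fill}
\end{equation}
with a numerical constant $C_1\ge1$.

\textit{Step 2: the lower bound.} Suppose also that $R\le P^2T^3$. Set
\[
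\varepsilon=(4C_1)^{-1/3},\qquad J_*=\varepsilon2^{-N}(P\Omega)^{1/3}.
\]
When $J<J_*$, Eqs.~(\ref{J}) and (\ref{fill}) give $dJ/dt\ge P/4-Y$. The function $\min(J,J_*)$ is absolutely continuous and takes values in $[0,J_*]$. Its derivative equals $dJ/dt$ almost everywhere on $\{J<J_*\}$ and vanishes almost everywhere else. Integrating it,
\[
\frac{PT}4\,\fr\{J<J_*\}\le J_*+\int_0^TY\,dt .
\]
We have $J_*\le2^{-N}PT$ and $E_0\le PT$. Hence $\fr\{J<J_*\}\le C2^{-\eta N}$. At all other times,
\[
e(R)\ge J_*\ge\tfrac12\varepsilon\,4^{-N}(PR)^{1/3}.
\]

Now let $R\le\Omega_*$ and $\lambda>0$ be given. Choose the largest integer $N$ with $4^{-N}\ge2(\lambda/\varepsilon+\Omega_f/R)$. This choice ensures $\Omega\ge\Omega_f$, and we conclude that
\begin{equation}
\fr\left\{e(R)<\lambda(PR)^{1/3}\right\}\le C\left(\lambda+\Omega_f/R\right)^{1/24}. \label{tail1}
\end{equation}
If $N<2$, this holds trivially for large $C$. Taking $\lambda$ and $\Omega_f/R$ small gives the lower bound in Eq.~(\ref{main}), outside a fraction $\theta/3$ of the time.

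\textit{Step 3: one shell.} Let $A\ge1$ and $R\le\Omega_*$. Equation (\ref{budget}) gives $\fr\{\Phi(R)>AP\}\le2/A$. Apply Eq.~(\ref{tail1}) at $R/2$ with $\lambda=1/A$, and insert both bounds in Eq.~(\ref{shell}). We obtain
\begin{equation}
\fr\left\{\mu((R,2R])>CA(PR)^{1/3}\right\}\le C\left(1/A+\Omega_f/R\right)^{1/24}. \label{tail2}
\end{equation}

\textit{Step 4: the upper bound.} Return to the frequency $\Omega$ of the theorem, and put $\Omega_b=B\Omega_f$. Apply Eq.~(\ref{tail2}) to every shell $j\le-1$ with $\Omega_j\ge\Omega_b$, using $2^{-j/6}A$ in place of $A$. The exceptional fractions form geometric series and add up to at most $C(A^{-1/24}+B^{-1/24})$. The shell energies also form a geometric series. Outside the exceptional set, therefore,
\[
e(\Omega)\le e(2\Omega_b)+CA(P\Omega)^{1/3}.
\]
Next, Eqs.~(\ref{trim}) and (\ref{budget}) give $\fr\{\tilde e_\theta(2\Omega_b)^3>AP\Omega_b\}\le C\theta^{-2}/A$. Choose $A$ and $B$, depending only on $\theta$, so that each of these two exceptional fractions is below $\theta/3$. For $C_\theta\ge2B$ we have $e(2\Omega_b)\le\tilde e_\theta(2\Omega_b)+e_{\rm line}$ and $\Omega_b\le\Omega$. Enlarging $C_\theta$ completes the proof.
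\qedd

We now express the theorem in terms of $E_s$. Put $\Lambda=(4C_\theta^2)^3$, and suppose that both $k^2$ and $k^2/\Lambda$ lie in the range (\ref{range}). Subtract Eq.~(\ref{main}) at these two frequencies and use Eq.~(\ref{Es}). Outside a fraction $2\theta$ of the time, and whenever $e_{\rm line}\le(Pk^2)^{1/3}/(4C_\theta)$, we find
\begin{equation}
\int_{k/\sqrt\Lambda}^k|E_s(k',t)|\,dk'\asymp|c_1|\,n_0^2\,P^{1/3}k^{-4/3}. \label{band}
\end{equation}
The symbol $\asymp$ denotes upper and lower bounds with constants depending only on $\theta$. Equation (\ref{band}) is the $-7/3$ law, integrated over a band of fixed relative width. If the energy near the driving scale stays bounded in time, the condition on $e_{\rm line}$ holds automatically for large $k$.

The exceptional set in Theorem 1 may depend on $\Omega$. To obtain one set for all frequencies, apply Eqs.~(\ref{tail1}) and (\ref{tail2}) at $R=2^j\Omega_b$, $j\ge1$, with $\lambda=1/A\propto j^{-48}$. The fractions remain summable. Hence, at most instants, Eq.~(\ref{main}) holds over the whole range (\ref{range}) simultaneously, with $C_\theta$ in the bounds multiplied by $[\ln(\Omega/\Omega_f)]^{48}$.

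The theorem is sharp in three respects.

(i) \textit{The front.} Since $e\le2PT$, the lower bound must fail for $\Omega>8C_\theta^3P^2T^3$. Without damping, the front therefore lies at $k\asymp PT^{3/2}$.

(ii) \textit{The line.} For $Q=Q_0\delta(\omega-w)$, the distribution $g=Q_0t\,\delta(\omega-w)$ is a solution, and all its energy stays at $w$. So $e_{\rm line}$ cannot be dropped.

(iii) \textit{The exponent.} Both bounds are attained, up to constants, by the KZ spectrum \cite{FT16,RN}. To check this, take $g=A\omega^{-5/3}$. Equation (\ref{kernel}) shows that $\Phi$ is finite, so by Lemma 1 the collision term in Eq.~(\ref{weak}) converges absolutely. Scale $x$ and $y$ by $z$ and integrate over $z$ first. The collision term becomes $A^3\Phi_0\int_0^\infty\varphi''d\omega$, where
\[
\Phi_0=2\int_0^1dy\int_0^ydx\,(xy)^{-5/3}\,G[\omega\ln\omega](x,y,1).
\]
It vanishes for $\varphi$ compactly supported in $(0,\infty)$, so $g$ is stationary. The choice $\varphi=-L_\Omega$ gives $\Phi=A^3\Phi_0$, and hence $0<\Phi_0<\infty$. With flux $P$, this solution has
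\[
E_s(k)=c_1n_0^2(2-\sigma^2)(P/\Phi_0)^{1/3}k^{-7/3}.
\]

\subsection{Freely decaying case}

The simulations of Ref.~\cite{FT12} have no driving. For that case we obtain a weaker, time-integrated law.

\begin{theorem}
Let $Q=\gamma=0$, and let at least half of the initial energy $E_0$ lie in $(0,\Omega_f]$. Then every solution satisfies, for $C\Omega_f\le R\le E_0^2T$ and $0<\delta\le1$,
\begin{equation}
\int_0^Te(R,t)^3\,dt\ge cE_0R,\qquad\int_0^\infty\tilde e_\delta(R,t)^3\,dt\le C\delta^{-2}E_0R .
\end{equation}
\end{theorem}

\proof
The second bound follows from Eqs.~(\ref{trim}) and (\ref{budget}). For the first, use Eq.~(\ref{fill}) with $P=0$. Fix a numerical $N$ so large that $\int_0^TY\,dt\le E_0/16$. We have $J(0)\ge E_0/4$. If $C_1\Omega^{-1}\int_0^Te(R)^3dt\ge E_0/16$, the bound holds because $R/\Omega$ is a constant. Otherwise $e(R)\ge J\ge E_0/8$ throughout $[0,T]$. The integral is then at least $E_0^3T/512\ge E_0R/512$.
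\qedd

The cube root of these integrals scales as $R^{1/3}$, as the $-7/3$ law requires. The integrals may, however, be dominated by the passage of the front. Theorem 2 therefore does not imply an instantaneous power law.

\section{DISCUSSION}

\subsection{Comparison with the scaling analysis}

The argument of Ref.~\cite{FT12} has three ingredients: a fully magnetized spinor, scale invariance, and a constant flux of the spin-dependent interaction energy. Theorem 1 uses none of them. The background spinor enters only through the factor $2-\sigma^2$ in Eq.~(\ref{Es}). Self-similarity appears as a conclusion, up to constants. The quantity that cascades upward is the magnon kinetic energy, whose spectrum is proportional to $k^2|E_s|$.

The KZ calculation of Ref.~\cite{FT16} shows that a $-7/3$ state is possible. Theorem 1 shows that, for isotropic driving, it is unavoidable unless energy accumulates in one narrow line at or below the driving scale. It also shows how far in wave number the law has spread at a given time.

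\subsection{Range of validity and observation}

The following are order-of-magnitude estimates, not theorems. Let $\epsilon_k=k^2g(k^2)$ be the magnon fraction at scale $k$. The closure requires $\epsilon_k\ll1$, and the four-magnon rate is of order $k^2\epsilon_k^2$. The $c_1$ term changes the dispersion and the quartic vertex by a relative amount $(k\xi_s)^{-2}$. It can also induce three-magnon processes, at a rate of order $k^2\epsilon_k(k\xi_s)^{-4}$. These are negligible if $\epsilon_k\gg(k\xi_s)^{-4}$. Since $\epsilon_k\propto k^{-4/3}$ on the cascade, all these conditions improve as $k$ grows, until $k\xi\sim1$. Corrections to the closure itself are discussed in Ref.~\cite{LRF}. We make no claim about the GP equation for $k\xi_s\lesssim1$.

The exponent in Ref.~\cite{FT12} was fitted between $k\xi_s\simeq0.9$ and $k\xi\simeq1.4$, which is roughly the window (\ref{window}). The scaling range of the experiment \cite{Lee26} is about $1\lesssim k\xi_s\lesssim2.4$. In both systems the window is narrow and the background is strongly textured, so the comparison is only suggestive. A closer test would be to drive magnons weakly on a uniform condensate with large $c_0/|c_1|$. One would then look for the amplitude $P^{1/3}$ and the front $k\sim Pt^{3/2}$.

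Our proofs require isotropy in $\bm k$ and equally populated branches. The constants $C_\theta$ are far from optimal, and we have not shown convergence to the exact KZ amplitude. We also do not know whether a broadband source always keeps $e_{\rm line}$ bounded.

\section{CONCLUSIONS}

We have examined how the $-7/3$ spectrum forms in weak spin turbulence of a two-dimensional spin-1 BEC. The smoothed energy flux of the magnon kinetic equation is nonnegative for every isotropic distribution, and its nonlocal part is controlled by the flux at higher frequencies.

These two properties imply that every driven solution obeys the bounds (\ref{main}) for most of the time, from the driving scale up to the front $k\sim Pt^{3/2}$ or the damping scale. Apart from a possible narrow line at low frequency, they give the $-7/3$ law with amplitude $P^{1/3}$ and universal constants, for either sign of the spin-dependent interaction in the window (\ref{window}). For free decay the law holds in time-integrated form. The instantaneous spectrum in free decay and the strongly nonlinear regime remain open.

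\end{document}
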